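\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate}
\usepackage[authoryear]{natbib}
\usepackage[title]{appendix}
\usepackage{hyperref}

\newtheorem{lemma}{{\sc Lemma}}
\newtheorem{proposition}{{\sc Proposition}}
\def\eproof{\hbox{\hskip3pt\vrule width4pt height8pt depth1.5pt}}
\newcommand{\R}{\mathcal R}
\newcommand{\V}{\mathcal V}
\newcommand{\dAJ}{\bar d_{\mathrm{AJ}}}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{The Density Threshold for Homophily in Social Learning with Endogenous Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aybas and Jackson (2026) show that homophily hurts learning about a risky action below a degree threshold and helps above it, assuming that one group always takes the action when it is good. For fixed costs, that assumption fails in every dense enough network. We remove it, along with all stability and regularity conditions. Whenever the two groups have different default actions, the steady state is unique, and the cautious group's adoption is globally monotone in its homophily, in a direction set by an explicit degree threshold. Under continuous turnover, every equilibrium path converges to this steady state. One more cost level can destroy the exact threshold. The dense-network conclusion, however, extends to any finite number of groups, costs and values.
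\end{abstract}

\section{Introduction}

Friendships across class lines strongly predict upward mobility \citep{chetty}. Yet people also respond most to the experiences of those who resemble them \citep{conley}. Whether a group would learn more by looking inward or outward thus depends on what the members of each group are trying, and that in turn depends on whom they observe.

\citet{AJ}, henceforth AJ, model this feedback. Blues and greens choose between a safe and a risky action after seeing how some predecessors fared. Absent news, blues are willing to bear the cost of the risky action and greens are not. AJ's Proposition 2 signs the effect of a small increase in green homophily at a stable steady state where the dynamics are differentiable. The sign is expressed through equilibrium adoption rates. Their Proposition 3 turns it into a threshold on the number of friends, under the assumption that all blues take the risky action when it is good.

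That assumption shuts down half of the feedback. The better informed greens are, the worse is the news conveyed by a green who abstains. In a dense network such news deters blues, which leaves greens with fewer blue experiments to observe. Blue behavior then changes discontinuously with green behavior, and a steady state of the kind that AJ study need not exist.

We solve the model with this feedback in place. The steady state is unique, and a single threshold, computed from primitives, separates the degrees at which homophily hurts from those at which it helps. The comparison holds for changes in homophily of any size. The threshold equals AJ's when the blue cost is small and is strictly lower otherwise.

We also examine whether the steady state is reached. With AJ's timing and tie-breaking rule, every network has an open set of costs for which no equilibrium path converges. If the population turns over continuously instead, then every path converges, for all costs.

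Finally, we ask how far the threshold extends. If blues have two positive cost levels, homophily can help at one degree and hurt at the next, so the exact result does not hold for general cost distributions. Such reversals are confined to an explicit range of degrees. With arbitrarily many types and values, we find the exact asymptotic loss in dense networks. It shows that homophily helps an agent there if people with comparable costs are more common in her own group, and hurts her if they are less common.

Besides AJ, the closest models are those of \citet{BF} and \citet{wolitzky}, in which a continuum of Bayesian agents sample their predecessors. We take gradual turnover from that literature. \citet{GJ} and \citet{LS} study homophily when signals are exogenous, and \citet{JL} study it in mechanical diffusion. Several of our tools are adapted from elsewhere. The fact that one abstaining blue deters another resembles the overturning principle of \citet{SS}. The ratio argument for uniqueness is familiar from concave epidemic models \citep{LY}. Our Lyapunov function is built from the classical Dulac multiplier of population dynamics \citep[see][]{HS}, and the passage from small steps to a differential inclusion is as in \citet{BHS}.

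\section{The Model}

The model is AJ's, except that we also allow gradual turnover.

\textbf{Agents and Actions:} A continuum of agents is split into blues and greens, $\theta\in\{b,g\}$. The safe action pays $0$. The risky action pays $v-c$, where the common value $v\in\{0,1\}$ is drawn once and equals $1$ with probability $p$. We say that an agent \textit{adopts} if she takes the risky action.

\textbf{Costs:} A share $\pi_\theta\in(0,1)$ of group $\theta$ has cost $c_\theta$. The others have cost zero, always adopt, and reveal nothing about $v$. We study AJ's main case,
\[
0<c_b\le p<c_g<1,
\]
in which the default action is risky for blues and safe for greens. Appendix \ref{app:same} treats equal defaults. Adoption is optimal when the likelihood ratio of $v=1$ to $v=0$ is at least
\[
\kappa_\theta=\frac{c_\theta(1-p)}{p(1-c_\theta)}.
\]
We write $\kappa=\kappa_b$, so that $0<\kappa\le1<\kappa_g$.

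\textbf{Information:} A new agent of group $\theta$ independently draws $d_\theta\ge1$ friends from the current population. Each comes from her own group with probability $h_\theta\in(0,1)$. She sees each friend's group, cost and action, and whether an adopter succeeded. An adopter with positive cost therefore reveals $v$. A profile of observations with no such adopter is called \textit{silent}. Let
\[
\phi_\theta(a)=1-(1-a)^{d_\theta},\qquad
\alpha=h_b\pi_b,\qquad \beta=(1-h_b)\pi_g,\qquad \rho=1-\alpha-\beta>0.
\]
Here $\alpha$, $\beta$ and $\rho$ are the probabilities that a blue agent's friend is a positive cost blue, a positive cost green, and a zero cost agent.

\subsection*{Equilibrium and Dynamics}

Let $X=(g(0),g(1),b(0),b(1))$ list the adoption rates of positive cost agents for each value of $v$. We abbreviate $g=g(1)$ and $b=b(1)$. Let $\Gamma(X)$ be the set of adoption rates that a new cohort can generate by responding optimally to $X$. An agent who sees only zero cost friends takes her default action. All other ties may be broken in any way, including by mixing, as in AJ's Appendix C.

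Profile probabilities are polynomial in $X$, so $\Gamma$ has a closed graph and nonempty convex values. By Kakutani's theorem there is a \textit{steady state} $X^*\in\Gamma(X^*)$.

If a share $\lambda\in(0,1]$ of agents is replaced each period, an \textit{equilibrium path} satisfies
\[
X_{t+1}\in(1-\lambda)X_t+\lambda\Gamma(X_t).
\]
AJ's timing is $\lambda=1$. Under \textit{continuous turnover}, a path is a Lipschitz function with $\dot X\in\Gamma(X)-X$ almost everywhere. All of these versions have the same steady states.

\section{Homophily and Network Density}

We first simplify the blues' inference problem. Call weights $\sigma_0,\dots,\sigma_{d_b}\in[0,1]$ \textit{admissible at $g$} if $\sigma_0=1$ and, for $j\ge1$,
\[
\sigma_j=1\ \text{ if }(1-g)^j>\kappa,\qquad \sigma_j=0\ \text{ if }(1-g)^j<\kappa.
\]
Define
\[
R_\sigma(g)=\sum_{j=0}^{d_b}\sigma_j\binom{d_b}{j}[\beta(1-g)]^j\rho^{d_b-j},
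\qquad
\R(g)=\{R_\sigma(g):\sigma\text{ admissible at }g\}.
\]
We call $g>0$ an \textit{indifference point} if $(1-g)^j=\kappa$ for some $1\le j\le d_b$. There are at most $d_b$ such points. At every other $g>0$, the set $\R(g)$ is a singleton.

\begin{lemma}\label{reduce}
There are compact convex sets $S_2\subset S_1\subset[0,1]^4$, with $\Gamma([0,1]^4)\subset S_1$ and $\Gamma(S_1)\subset S_2$, that have the following property. If $X\in S_2$ and $X'\in\Gamma(X)$, then for some $\sigma$ admissible at $g$,
\begin{align*}
g'(0)&=0, & g'(1)&=\phi_g\bigl(h_g\pi_g g+(1-h_g)\pi_b b\bigr),\\
b'(0)&=\sum_{j=0}^{d_b}\sigma_j\binom{d_b}{j}\beta^j\rho^{d_b-j}, & b'(1)&=\phi_b(\alpha b+\beta g)+R_\sigma(g).
\end{align*}
\end{lemma}

The green equations are AJ's. The blue equations hold because a blue abstains only on evidence bad enough to deter a blue. Her abstention is thus, by itself, enough to deter any blue who sees no success. What remains is the response to $j$ abstaining greens, which depends on $g$ alone. Steady states therefore satisfy
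\begin{align}
g&=\phi_g\bigl(h_g\pi_g g+(1-h_g)\pi_b b\bigr),\label{G}\\
b&\in\phi_b(\alpha b+\beta g)+\R(g).\label{B}
\end{align}
A positive cost green's expected payoff is $p(1-c_g)g$, so $g$ measures her welfare as well as her learning.

\subsection{The Full Homophily Benchmark}

Let $g^\circ$ be the largest solution of $g=\phi_g(\pi_g g)$ in $[0,1]$. This is the stable adoption rate of isolated greens (AJ, Proposition 1), and it is positive exactly when $\pi_gd_g>1$. The function $\phi_g$ is strictly concave if $d_g\ge2$ and is the identity if $d_g=1$. In either case,
\begin{equation}\label{sign}
\sign\bigl(\phi_g(\pi_g g)-g\bigr)=\sign(g^\circ-g)\qquad\text{for }g\in(0,1].
\end{equation}
We define $b^\circ$ from $\phi_b$ and $\pi_b$ in the same way.

\subsection{The Threshold under Partial Homophily}

More green adoption shows blues more successes, but it also makes green abstention more discouraging. Blue adoption can thus move in either direction. Its ratio to green adoption, however, always falls.

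\begin{lemma}\label{ratio}
If $(g,b)$ and $(g',b')$ satisfy \eqref{B} and $0<g<g'$, then $b'/g'<b/g$.
\end{lemma}

Hence there is at most one level of green adoption at which a green friend and a blue friend are equally likely to reveal the good state. If $\pi_g>\pi_b$, this level is the unique $\bar g\in(0,1)$ with
\begin{equation}\label{gbar}
\frac{\pi_g}{\pi_b}\,\bar g-\phi_b(\pi_g\bar g)\in\R(\bar g).
\end{equation}
Define
\[
\bar d=\frac{\ln(1-\bar g)}{\ln(1-\pi_g\bar g)}\quad\text{if }\pi_g>\pi_b,
\qquad\qquad \bar d=\infty\quad\text{if }\pi_g\le\pi_b.
\]
This number does not depend on $h_g$, $d_g$ or $c_g$. Our main result is the following.

\begin{proposition}\label{main}
For all parameter values, the steady state is unique. Green adoption $g^*$ is continuous in $h_g$ and tends to $g^\circ$ as $h_g\to1$. For every $h_g$, the difference $\pi_gg^*-\pi_bb^*$ has the sign of $d_g-\bar d$. Moreover:
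\begin{itemize}
\item If $d_g>\bar d$, then $g^*$ is nondecreasing in $h_g$ on $(0,1)$, and $g^*<g^\circ$.
\item If $d_g<\bar d$, then $g^*$ is nonincreasing in $h_g$ on $(0,1)$, and $g^*>g^\circ$.
\item If $d_g=\bar d$, then $g^*=g^\circ$ for every $h_g$.
\end{itemize}
In the first two cases the monotonicity is strict, except on at most $d_b$ intervals on which $g^*$ is an indifference point.
\end{proposition}

Homophily pulls greens toward the adoption rate that they would have in isolation. By Lemma \ref{ratio}, the blue response can never reverse that movement. It can halt it: at an indifference point, blues change their mixing so as to offset the change in $h_g$ exactly.

AJ's primitive condition concerns steady states with $b^*=1$. By \eqref{G} and \eqref{B}, these require
\[
\kappa\le(1-g^*)^{d_b}\le\bigl(1-(1-h_g)\pi_b\bigr)^{d_gd_b},
\]
which fails once either degree is large. We next compare $\bar d$ with their threshold $\dAJ=\ln(1-\pi_b/\pi_g)/\ln(1-\pi_b)$. We also let both degrees grow together.

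\begin{proposition}\label{threshold}
Suppose that $\pi_g>\pi_b$.
\begin{enumerate}[(i)]
\item $1/\pi_g<\bar d\le\dAJ$, and $\bar d=\dAJ$ if and only if $\kappa\le(1-\pi_b/\pi_g)^{d_b}$.
\item $\bar d$ is nonincreasing in $c_b$ and nondecreasing in $p$.
\item Let $d_g=d_b=d$, and write $\bar d(d)$ for the resulting threshold. Then $d>\bar d(d)$ for all large $d$, and $d\ge\bar d(d)$ implies $d+1>\bar d(d+1)$. Thus the effect of homophily changes sign exactly once as the common degree grows.
\end{enumerate}
\end{proposition}

Blues who are more easily discouraged are less useful to observe, which explains (i) and (ii). For example, take $\pi_g=0.6$, $\pi_b=0.35$, $h_b=0.5$, $d_b=1$ and $\kappa=0.6$. Then $\bar g=49/104$, so $\bar d\approx1.92$ while $\dAJ\approx2.03$. Greens with two friends gain from homophily, although they would lose from it if blues could not be discouraged.

\subsection{Convergence}

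Proposition \ref{main} makes no assumption of stability. The next result says in what sense the steady state describes the long run.

\begin{proposition}\label{converge}
\hfill
\begin{enumerate}[(i)]
\item Under continuous turnover, every equilibrium path converges to $X^*$. For every $\eta>0$ there are $\lambda_0,T>0$ such that, if $\lambda\le\lambda_0$, every equilibrium path satisfies $\|X_t-X^*\|<\eta$ for all $t\ge T/\lambda$.
\item If $g^*$ is not an indifference point, then $X^*$ is locally asymptotically stable for every $\lambda\in(0,1]$, and for small $\lambda$ every equilibrium path converges to it.
\item Fix all parameters except $c_b$. There is a nonempty open interval of $c_b$ on which no equilibrium path converges when $\lambda=1$ and ties favor the risky action.
\end{enumerate}
\end{proposition}

Part (iii) qualifies the convergence asserted in AJ's Section 2. When the steady state requires mixing, cohorts that follow a pure rule keep overshooting it. Part (i) shows that these fluctuations vanish as turnover becomes gradual, and that the feedback between the groups generates no other cycles in that limit.

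\subsection{Richer Costs and Values}

Appendix \ref{app:general} contains two further results. Proposition \ref{reversal} gives blues an arbitrary finite distribution of positive costs. Along every path with AJ's timing, convergent or not, isolation is worse for greens than mixing if $\pi_gg^\circ\le\pi_bb^\circ$, and better if $\pi_gg^\circ>\pi_b$. Between these bounds there need not be a single threshold, even with only two positive blue costs.

Proposition \ref{dense} allows any finite sets of types and values, and friendships that depend on costs. With $d$ friends, an agent's long-run loss is asymptotic to an explicit constant times $(1-q)^d$. Here $q$ is the probability that a friend has the same full-information action as she does in every state. For greens in the baseline model, $q=h_g\pi_g+(1-h_g)\pi_b$, which accounts for the condition $\pi_g>\pi_b$ above.

\section{Concluding Remarks}

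In AJ's baseline model, whether cross-group ties help the cautious group does not depend on how segregated that group currently is. The direction can be read from primitives, or from a comparison of $\pi_gg^*$ and $\pi_bb^*$ at any one level of homophily. With richer cost distributions, a finding that homophily helps at one density need not carry over to a higher one.

We have varied green homophily while holding blue homophily fixed. Changing $h_b$ also alters the function $\R$, and we do not characterize its effect. Nor do we determine average adoption along nonconvergent paths, beyond the bounds in Appendix \ref{app:general}.

\begin{appendices}

\section{Proofs}

\noindent\textbf{Proof of Lemma \ref{reduce}:}
Set $\underline b=\rho^{d_b}$ and
\begin{align*}
S_1&=\{X: g(1)\ge g(0),\ b(1)\ge b(0)\ge\underline b\},\\
S_2&=\{X\in S_1: g(0)=0,\ 1-b(1)\le\kappa[1-b(0)-\alpha\underline b]\}.
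\end{align*}
Take $X'\in\Gamma(X)$, and let $\mathbb P_v$ be the observer's distribution of profiles in state $v$.

A green adopts only at profiles with $\mathbb P_1\ge\kappa_g\mathbb P_0$. Summing over profiles, weighted by the probability of adoption, gives $g'(1)\ge\kappa_gg'(0)\ge g'(0)$. A blue abstains only at profiles with $\mathbb P_1\le\kappa\mathbb P_0$. She always abstains after seeing a failure, and such profiles have $\mathbb P_1=0$. Summing over the other profiles gives
\begin{equation}\label{obedience}
1-b'(1)\le\kappa\bigl[1-b'(0)-\mathbb P_0(\text{a failure is seen})\bigr].
\end{equation}
Thus $b'(1)\ge b'(0)$. These monotonicity conclusions are AJ's Lemma 1. Blues who see only zero cost friends adopt, so $b'(0)\ge\underline b$ and $X'\in S_1$.

Now let $X\in S_1$. Every silent profile has $\mathbb P_1\le\mathbb P_0$, so greens adopt exactly when they see a positive cost friend succeed. This gives both green equations. A blue sees a failure in state $0$ with probability at least $\alpha b(0)\ge\alpha\underline b$, so \eqref{obedience} gives $X'\in S_2$.

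Finally, let $X\in S_2$. Then $1-b(0)>0$ and $r=(1-b(1))/(1-b(0))<\kappa\le1$. A silent profile with $i$ abstaining blues and $j$ abstaining greens has likelihood ratio $r^i(1-g)^j$. If $i\ge1$ this is below $\kappa$, and a blue observer abstains. If $i=0$, her average probability of adoption $\sigma_j$ is admissible at $g$. Summing over these profiles, and adding the probability of seeing a success when $v=1$, gives the blue equations. \eproof

\bigskip
\noindent\textbf{Proof of Lemma \ref{ratio}:}
Let $\sigma$ and $\sigma'$ be admissible at $g$ and $g'$. If $j\ge1$ and $\sigma_j'>0$, then $(1-g)^j>(1-g')^j\ge\kappa$, so $\sigma_j=1$. Therefore
\begin{equation}\label{Rmono}
R\ge R'\ge\underline b>0\qquad\text{whenever } g<g',\ R\in\R(g),\ R'\in\R(g').
\end{equation}
In particular $b,b'>0$. Suppose that $s=b'/b\ge g'/g>1$. Then $\alpha b'+\beta g'\le s(\alpha b+\beta g)$. As $\phi_b$ is increasing and concave with $\phi_b(0)=0$,
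\[
b'=\phi_b(\alpha b'+\beta g')+R'\le s\,\phi_b(\alpha b+\beta g)+R<sb,
\]
a contradiction. \eproof

\bigskip
\noindent\textbf{Proof of Proposition \ref{main}:}

\textit{Uniqueness.} Any solution of \eqref{G}--\eqref{B} in $[0,1]^2$ has $b>0$ and hence $0<g<1$. Define
\[
w=\frac{\pi_bb}{\pi_gg},\qquad \psi(g)=\frac{\phi_g^{-1}(g)}{\pi_gg}.
\]
The function $\psi$ is nondecreasing, because $\phi_g^{-1}$ is convex and vanishes at $0$. Equation \eqref{G} reads
\begin{equation}\label{key}
\psi(g)-1=(1-h_g)(w-1).
\end{equation}
If two solutions had $g<g'$, the left side would be weakly larger at $g'$, while by Lemma \ref{ratio} the right side would be strictly smaller. So $g$ is unique, and \eqref{G} then determines $b$. At most one weight $\sigma_j$ is left free by admissibility, and \eqref{B} determines it. Lemma \ref{reduce} now determines $b(0)$ and $g(0)$.

By \eqref{sign}, $\psi(g)-1$ has the sign of $g-g^\circ$. Thus \eqref{key} also gives
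\begin{equation}\label{wsign}
\sign(w-1)=\sign(g-g^\circ).
\end{equation}

\textit{The threshold is well defined.} Let $\pi_g>\pi_b$ and $\chi(g)=\pi_gg/\pi_b-\phi_b(\pi_gg)$. The ratio $\chi(g)/g$ is nondecreasing, whereas every selection from $\R(g)/g$ is strictly decreasing by \eqref{Rmono}. So \eqref{gbar} has at most one solution. We have $\chi(0)=0<\min\R(0)$. At $g=\pi_b/\pi_g$,
\begin{equation}\label{endpoint}
\chi(g)=(1-\pi_b)^{d_b}=[\rho+\beta(1-g)]^{d_b}\ge\max\R(g).
\end{equation}
Since $\R$ has a closed graph and interval values, there is a solution $\bar g\in(0,\pi_b/\pi_g]$.

\textit{The sign.} The pair $(1,1)$ satisfies \eqref{B}, so Lemma \ref{ratio} gives $b^*>g^*$. If $\pi_g\le\pi_b$, it follows that $w^*>1$ and $g^*>g^\circ$, as claimed.

If $\pi_g>\pi_b$, put $\bar b=\pi_g\bar g/\pi_b$. Then $\alpha\bar b+\beta\bar g=\pi_g\bar g$, so $(\bar g,\bar b)$ satisfies \eqref{B} and has $w=1$. Lemma \ref{ratio} and \eqref{wsign} leave three possibilities:
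\begin{equation}\label{three}
\begin{aligned}
w^*>1\quad&\text{and}\quad g^\circ<g^*\le\bar g,\\
w^*=1\quad&\text{and}\quad g^\circ=g^*=\bar g,\\
w^*<1\quad&\text{and}\quad \bar g\le g^*<g^\circ.
\end{aligned}
\end{equation}
So $1-w^*$ and $g^\circ-g^*$ both have the sign of $g^\circ-\bar g$. By \eqref{sign}, this is the sign of $(1-\bar g)-(1-\pi_g\bar g)^{d_g}$, and hence of $d_g-\bar d$.

\textit{Monotonicity.} Let $(g,b)$ and $(g',b')$ be the steady states at $h_g<h_g'$. Suppose that $d_g>\bar d$ and $g'<g$. Then $w<w'<1$ by Lemma \ref{ratio}, so
\[
\psi(g')-1=(1-h_g')(w'-1)>(1-h_g)(w-1)=\psi(g)-1.
\]
This contradicts the monotonicity of $\psi$. Likewise, if $d_g<\bar d$ and $g'>g$, then $1<w'<w$, and \eqref{key} gives the contradiction $\psi(g')<\psi(g)$.

If $d_g\ne\bar d$ and $g'=g$, then \eqref{key} forces $b'\ne b$. For a fixed $R>0$, the ratio $[\phi_b(\alpha b+\beta g)+R]/b$ is strictly decreasing in $b$. Hence $\R(g)$ is not a singleton, and $g$ is an indifference point. By monotonicity, each such value is taken on an interval of $h_g$.

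\textit{Continuity.} The solution set of \eqref{G}--\eqref{B} has a closed graph in $h_g$, so uniqueness implies continuity. Any limit point of $g^*$ as $h_g\to1$ solves $g=\phi_g(\pi_gg)$, and so equals $0$ or $g^\circ$. We have shown that either $g^*\ge g^\circ$ for all $h_g$, or $g^*\ge\bar g>0$ for all $h_g$. The limit is therefore $g^\circ$. \eproof

\bigskip
\noindent\textbf{Proof of Proposition \ref{threshold}:}

(i) Let $\Delta(g)=\ln(1-g)/\ln(1-\pi_gg)$ on $(0,1)$. Bernoulli's inequality gives $(1-\pi_gg)^{1/\pi_g}>1-g$, so $\Delta(g)>1/\pi_g$. The function $x\mapsto(1-\pi_gx)^{\Delta(g)}-(1-x)$ is strictly convex and vanishes at $0$ and $g$. It is thus positive at any $g'>g$, which means that $\Delta(g')>\Delta(g)$. Hence $\bar d=\Delta(\bar g)\le\Delta(\pi_b/\pi_g)=\dAJ$. Equality holds exactly when it holds in \eqref{endpoint}, that is, when the weights $\sigma_j\equiv1$ are admissible at $\pi_b/\pi_g$. This is the stated condition.

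(ii) The proof of \eqref{Rmono} still applies if $\R(g')$ is computed with a cutoff $\kappa'\ge\kappa$. If the corresponding solutions of \eqref{gbar} had $\bar g'>\bar g$, we would get $\chi(\bar g')/\bar g'<\chi(\bar g)/\bar g$, which is impossible. So $\bar d$ is nonincreasing in $\kappa$, and $\kappa$ rises with $c_b$ and falls with $p$.

(iii) Use a subscript for the common degree. Since $\phi_b=\phi_g$, we have $\chi_d(g_d^\circ)=\tau g_d^\circ$ with $\tau=\pi_g/\pi_b-1>0$. Recall that $d-\bar d(d)$ has the sign of $g^\circ_d-\bar g_d$, and that $\chi_d$ crosses $\R_d$ once, from below. Hence $d>\bar d(d)$ if and only if $\tau g_d^\circ>\max\R_d(g_d^\circ)$, and $d\ge\bar d(d)$ if and only if $\tau g_d^\circ\ge\min\R_d(g_d^\circ)$.

The number $\max\R_d(g)$ is the probability that each of $d$ friends has zero cost or is an abstaining green, and that the number $j$ of the latter satisfies $(1-g)^j\ge\kappa$. If this event holds for $d+1$ friends, it holds for the first $d$. So $\max\R_{d+1}(g)\le\max\R_d(g)$. If $d\ge\bar d(d)$, then $g_{d+1}^\circ>g_d^\circ>0$, and \eqref{Rmono} gives
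\[
\max\R_{d+1}(g_{d+1}^\circ)\le\max\R_d(g_{d+1}^\circ)\le\min\R_d(g_d^\circ)\le\tau g_d^\circ<\tau g_{d+1}^\circ.
\]
Finally, $\max\R_d\le(1-\alpha)^d\to0$, while $g_d^\circ\to1$. \eproof

\bigskip
\noindent\textbf{Proof of Proposition \ref{converge}:}

(i) Call a continuous-turnover path $X:\mathbb R\to[0,1]^4$, defined at all positive and negative times, \textit{complete}. We show that the only complete path is the constant $X^*$, and then deduce the claim.

\textit{Step 1: Limits of paths.} Let $X^n$ be paths in $[0,1]^4$ that are $1$-Lipschitz in the sup norm and are defined on intervals exhausting $\mathbb R$. Suppose that almost everywhere $\dot X^n\in\Gamma(Y^n)-Y^n$, where $\sup_t\|Y^n-X^n\|\to0$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to some $X$.

Fix $t$ and $\epsilon>0$. By upper hemicontinuity, for large $n$ and almost all times near $t$, the derivative $\dot X^n$ lies in the closed $\epsilon$-neighborhood of $\Gamma(X(t))-X(t)$. That neighborhood is convex, so it contains the nearby difference quotients of $X^n$, and hence those of $X$. Thus $X$ is a complete path.

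\textit{Step 2: Reduction to the plane.} A complete path satisfies
\begin{equation}\label{average}
X(t)=\int_0^\infty e^{-s}(X+\dot X)(t-s)\,ds,\qquad X+\dot X\in\Gamma(X)\ \text{ a.e.}
\end{equation}
By Lemma \ref{reduce} and convexity, it lies in $S_1$ at all times, and therefore in $S_2$ at all times. Writing $G(g,b)$ for the right side of \eqref{G}, we obtain
\[
\dot g=G(g,b)-g,\qquad \dot b\in\phi_b(\alpha b+\beta g)+\R(g)-b,\qquad b\in[\underline b,1].
\]
Let $g_-=\inf_tg$ and $g_+=\sup_tg$. By \eqref{average}, $g_-\ge G(g_-,\underline b)>0$ and $g_+\le G(g_+,1)<1$. Concavity implies that $G(x,y)/x$ is nonincreasing in $x$. Hence $G(x,\underline b)\le x\le G(x,1)$ for all $x\in[g_-,g_+]$. On this interval, the smooth function
\[
N(x)=\frac{\phi_g^{-1}(x)-h_g\pi_gx}{(1-h_g)\pi_b},
\]
which solves $G(x,N(x))=x$, therefore takes values in $[\underline b,1]$. Note that $\dot g$ has the sign of $b-N(g)$.

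\textit{Step 3: A Lyapunov function.} On $[g_-,g_+]\times[\underline b,1]$, define
\[
P(g,b)=\frac{G(g,b)-g}{gb},\qquad
Q(g,b)=\frac{\phi_b(\alpha b+\beta g)+\max\R(g)-b}{gb}.
\]
By concavity, $\partial_gP\le0$ and $\partial_bQ\le-\max\R(g)/(gb^2)\le-\underline b$. Consider the Lipschitz function
\[
V(g,b)=\int_{N(g)}^bP(g,y)\,dy-\int_{g_-}^gQ(x,N(x))\,dx.
\]
At almost every time at which $g$ is not an indifference point, $\dot g=gbP$ and $\dot b=gbQ$, so $P\dot b=Q\dot g$. Using $P(g,N(g))=0$, we get
\begin{align}
\dot V&=\dot g\left[Q(g,b)-Q(g,N(g))+\int_{N(g)}^b\partial_gP(g,y)\,dy\right]\notag\\
&=\dot g\int_{N(g)}^b(\partial_gP+\partial_bQ)(g,y)\,dy
\ \le\ -\underline b\,|\dot g|\,|b-N(g)|.\label{lyap}
\end{align}
At almost every time at which $g$ lies in the finite set of indifference points, $\dot g=0$. Then $P=0$ and $\dot V=0$. So the bound \eqref{lyap} holds almost everywhere.

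\textit{Step 4: Complete paths are constant.} Suppose first that $V$ is constant along a complete path in this rectangle. By \eqref{lyap}, $\dot g=0$ and $b=N(g)$ throughout. So $(g,b)$ is constant and solves \eqref{G}--\eqref{B}, and therefore equals $(g^*,b^*)$.

For a general complete path, $V$ is bounded and nonincreasing, so it has limits as $t\to\pm\infty$. Apply Step 1 to the shifts $X(\cdot+n)$ and $X(\cdot-n)$. This yields complete paths in the same rectangle along which $V$ is constant and equal to the respective limit. Both limits thus equal $V(g^*,b^*)$. Hence $V$ is constant along the original path, and $(g,b)\equiv(g^*,b^*)$. The weights $\sigma$ then take their steady-state values almost everywhere, and \eqref{average} gives $X\equiv X^*$.

\textit{Step 5: Conclusion.} If the claim for small $\lambda$ failed for some $\eta$, there would be $\lambda_n\to0$, equilibrium paths $X^n$, and dates $t_n$ with $\lambda_nt_n\to\infty$ and $\|X^n_{t_n}-X^*\|\ge\eta$. Interpolate each path linearly with time step $\lambda_n$, and move date $t_n$ to the origin. Step 1 yields a complete path that differs from $X^*$ at the origin, contrary to Step 4. The same argument without interpolation covers continuous turnover.

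\medskip
(ii) At $X^*$, preferences are strict after every silent profile, except possibly those with only zero cost friends, where the action is prescribed. Near $X^*$, optimal behavior is therefore constant and $\Gamma$ is a polynomial map that acts separately on the two states.

In state $0$, $g'(0)=0$ and $b'(0)$ depends only on $g(0)$, so that block of the Jacobian is nilpotent. In state $1$, the map is $(G,H)$ with $H=\phi_b(\alpha b+\beta g)+R_\sigma(g)$. Its Jacobian $J$ is nonnegative, because
\[
1-H=[\rho+\alpha(1-b)+\beta(1-g)]^{d_b}-R_\sigma(g)
\]
is a polynomial in $1-g$ and $1-b$ with nonnegative coefficients. Let $z=(g^*,b^*)^T$. From $a\phi_\theta'(a)\le\phi_\theta(a)$ and $R_\sigma'\le0<R_\sigma$, we get $(Jz)_1\le z_1$ and $(Jz)_2<z_2$. As $J_{12}>0$, both coordinates of $J^2z$ are strictly below those of $z$. So $J$ has spectral radius below one.

Thus, in a suitable norm, $\Gamma$ is a contraction on a ball around $X^*$. So is $(1-\lambda)\mathrm{Id}+\lambda\Gamma$, on the same ball, for every $\lambda\in(0,1]$. By (i), every path enters that ball when $\lambda$ is small.

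\medskip
(iii) For $s\in[0,1]$, fix the weights $\sigma=(1,s,0,\dots,0)$, and consider \eqref{G} together with $b=\phi_b(\alpha b+\beta g)+R_\sigma(g)$. A solution $(g^s,b^s)$ exists by Brouwer's theorem. It is unique by the argument for Proposition \ref{main}, since $R_\sigma$ is positive and nonincreasing. Hence $g^s$ is continuous in $s$. It is also injective, since $g^s$ determines $b^s$ through \eqref{G} and then determines $s$. So $\{1-g^s:0<s<1\}$ is a nonempty open subinterval of $(0,1)$.

Choose $c_b$ so that $\kappa=1-g^s$ lies in this interval. Then $\sigma$ is admissible at $g^s$, so the unique steady state has $\sigma_1=s\in(0,1)$. A convergent path must converge to this steady state, since $\Gamma$ has a closed graph. For $\lambda=1$, Lemma \ref{reduce} applies from period $2$ on, and its equation for $b'(1)$ then forces the weight $\sigma_1$ to converge to $s$. But when ties favor the risky action, this weight is always $0$ or $1$. \eproof

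\section{Multiple Costs and Values}\label{app:general}

Throughout this appendix we use AJ's timing, $\lambda=1$.

\subsection{Several blue costs}

Modify the baseline model by letting the positive blue costs follow any finitely supported distribution on $(0,1)$ that has some mass at or below $p$. Friendships still depend only on groups. Now $b$ denotes average adoption in state $1$ among positive cost blues.

\begin{proposition}\label{reversal}
\hfill
\begin{enumerate}[(i)]
\item Along every equilibrium path, $\liminf_t g_t>g^\circ$ if $\pi_gg^\circ\le\pi_bb^\circ$, and $\limsup_t g_t<g^\circ$ if $\pi_gg^\circ>\pi_b$.
\item There are parameters with two positive blue costs, both below $p$, and an integer $D$ with the following property. For all $h_g$ close enough to $1$, every steady state has $g<g^\circ$ when $d_g=D$, and every steady state has $g>g^\circ$ when $d_g=D+1$.
\end{enumerate}
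\end{proposition}

In the example behind (ii), an extra friend makes greens better informed, so the costlier blues abstain on weaker evidence. Their abstention then carries less information, and the other blues experiment more. The second effect dominates, which makes blues the better group to observe.

\bigskip
\noindent\textbf{Proof of Proposition \ref{reversal}:}
The first step in the proof of Lemma \ref{reduce} applies to each type. So from period $1$ on, each type adopts weakly more in state $1$, and the green equations of that lemma hold from then on.

(i) Let $x=\liminf\pi_gg_t$ and $y=\liminf\pi_bb_t$. Blues adopt after seeing a success, and a fixed positive share of them adopt after seeing only zero cost friends. Hence
\[
y>\pi_b\phi_b\bigl(h_by+(1-h_b)x\bigr),\qquad x\ge\pi_g\phi_g\bigl(h_gx+(1-h_g)y\bigr)>0.
\]
Suppose that $x\le\pi_gg^\circ\le\pi_bb^\circ$. By \eqref{sign}, $\pi_g\phi_g(x)\ge x$, so the second inequality gives $y\le x$. The first then gives $y>\pi_b\phi_b(y)$. Thus $y>\pi_bb^\circ\ge x$, a contradiction.

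Now let $x=\limsup\pi_gg_t$, and suppose that $x\ge\pi_gg^\circ>\pi_b$. Then
\[
x\le\pi_g\phi_g\bigl(h_gx+(1-h_g)\pi_b\bigr)<\pi_g\phi_g(x)\le x,
\]
again a contradiction.

\medskip
(ii) \textit{Parameters.} The function $\Lambda(W)=W-1-\ln W$ is strictly decreasing on $(0,1]$, and
\[
\frac1{2e}<\Lambda(1/2)<\frac5{8e},
\]
the three numbers being approximately $0.184$, $0.193$ and $0.230$. For $B>0$, let $Q_0=e^{-B}$, $Q_1=(1+B)e^{-B}$ and $W_k=(1+Q_k/e)/2$. Fix $B$ so large that $\Lambda(W_k)>(1+Q_k)/(2e)$ for $k=0,1$. Then fix $\gamma$ with $-\ln W_1<1/\gamma<-\ln W_0$. For large $n$, set
\[
\pi_g=n^{-2},\quad D=n^2+n,\quad \pi_b=2\gamma n^{-3},\quad d_b=\lceil1/\pi_b\rceil,\quad 1-h_b=\frac{B}{d_b\pi_g}.
\]
For $d_g\in\{D,D+1\}$, taking logarithms in $1-g^\circ=(1-\pi_gg^\circ)^{d_g}$ gives $-\ln(1-g^\circ)/g^\circ=1+1/n+O(n^{-2})$. So the two values $g_D^\circ<g_{D+1}^\circ$ are both asymptotic to $2/n$. Split the positive cost blues equally into types $H$ and $L$, with likelihood ratio cutoffs
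\[
\kappa_H=1-\tfrac12(g_D^\circ+g_{D+1}^\circ),\qquad \kappa_L=\tfrac12.
\]

\textit{Behavior.} Fix $n$. Every steady state satisfies \eqref{G} with $g>0$, so $\phi_g(h_g\pi_gg)/g\le1$. Since $d_g\pi_g>1$, this keeps $g$ away from $0$ as $h_g\to1$. Hence $g\to g^\circ_{d_g}$, uniformly over steady states. Choose $\bar h_n<1$ such that $|g-g_{d_g}^\circ|<(g_{D+1}^\circ-g_D^\circ)/2$ in every steady state with $h_g>\bar h_n$.

These steady states have $g\sim2/n$. For large $n$, they satisfy $(1-g)^2<\kappa_H<1-g$ if $d_g=D$, and $1-g<\kappa_H$ if $d_g=D+1$. Put $k=1$ in the first case and $k=0$ in the second.

As in \eqref{obedience}, abstention by type $H$ has a likelihood ratio $r<\kappa_H$, and abstention by type $L$ has a likelihood ratio below $\kappa_L<\kappa_H$. After a silent profile, type $H$ therefore adopts exactly when she sees no positive cost blue and at most $k$ abstaining greens. Type $L$ abstains after a silent profile that contains an abstaining $L$. After any other silent profile, with $i$ abstaining $H$'s and $j$ abstaining greens, she compares $r^i(1-g)^j$ with $1/2$.

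\textit{The limit.} Fix $k$, take any sequence of such steady states with $n\to\infty$, and pass to a subsequence along which all adoption rates converge. A blue's numbers of $H$, $L$ and positive cost green friends converge to independent Poisson variables with means $1/2$, $1/2$ and $B$. In the limit, a silent profile has probability $W=e^{-b}$ in state $1$. Type $H$ abstains with probability $s=W-Q_k/e$ in state $1$ and $1-Q_k/e$ in state $0$. Consequently $r-1/2$ has the sign of $W-W_k$.

Let $R_L$ be the limiting probability in state $1$ that type $L$ sees a silent profile and adopts. Then $b=1-W+(Q_k/e+R_L)/2$, or
\[
\Lambda(W)=\tfrac12(Q_k/e+R_L).
\]
If $W<W_k$, then in the limit type $L$ adopts after a silent profile exactly when it contains no positive cost blue. So $R_L=1/e$ and $\Lambda(W)<\Lambda(W_k)$, a contradiction. If $W>W_k$, she also adopts when her only positive cost blue friend is an abstaining $H$. So $R_L\ge(1+s/2)/e$, and
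\[
\Lambda(W)\ge\frac{1+W/2}{2e}>\frac5{8e}>\Lambda(1/2),
\]
which contradicts $W>1/2$. Thus $W=W_k$.

It follows that $w=\pi_bb/(\pi_gg)$ tends to $-\gamma\ln W_k$, uniformly over the steady states considered. This limit is below $1$ for $k=1$ and above $1$ for $k=0$. Relation \eqref{wsign} uses only \eqref{G}, so it gives the claim for any large enough $n$. \eproof

\subsection{Dense networks with general types and values}

We now use the setting of AJ's Appendix B, with any number of groups. The value $v$ has a full-support prior $\mu$ on a finite set $\V$. There is a finite set $I$ of types, with costs $c_i\notin\V$. Types with $c_i<\min\V$ play the role of zero cost agents. Each agent has $d$ friends, and a friend of type $i$ has type $j$ with probability $h_{ij}$. She observes their types, their actions, and the signs of the adopters' payoffs.

Let $a_{i,t}(v)$ be the adoption rate of type $i$. Let $L_{i,t}$ be her expected loss relative to full information. A path is \textit{seeded} if $a_{i,0}(v)>0$ whenever $v>c_i$. This excludes paths on which some type never learns because nobody ever experiments.

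Two types are \textit{peers} if no value lies between their costs. Let $q_i$ be the sum of $h_{ij}$ over the peers $j$ of $i$, including $i$ itself. Let $\V_i$ be the set of values $v$ such that no non-peer's cost lies between $v$ and $c_i$, and put
\[
C_i=\min\Bigl\{\sum_{v\in\V_i}\mu(v)(v-c_i)^+,\ \sum_{v\in\V_i}\mu(v)(c_i-v)^+\Bigr\}.
\]
If $\min\V<c_i<\max\V$, then $\V_i$ contains the two values adjacent to $c_i$, so $C_i>0$.

\begin{proposition}\label{dense}
Suppose that not all types are peers, and fix $\varepsilon>0$. There is a constant $K$ such that the following holds for all $d\ge K$ and all networks with $\min_{i,j}h_{ij}\ge\varepsilon$. Along every seeded equilibrium path, for every type $i$ and all large $t$,
\[
\left|\frac{L_{i,t}}{(1-q_i)^d}-C_i\right|\le Kd\,(1-\varepsilon/2)^d.
\]
\end{proposition}

Every stable steady state is the limit of a seeded path, so it obeys the same bound. The constant $C_i$ does not depend on the network. Thus, for a type whose optimal action depends on $v$, the network with the larger $q_i$ is strictly better once $d$ is large, whichever seeded equilibria are compared. If friendships depend only on two groups, then $q_i$ increases with own-group homophily exactly when $i$'s peers are a larger share of her own group than of the other.

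\bigskip
\noindent\textbf{Proof of Proposition \ref{dense}:}
Let $\delta=(1-\varepsilon/2)^d$, and take $d$ large enough that $\delta\le1/4$. Implied constants depend only on $\varepsilon$, $\V$, $\mu$ and the list of costs.

\textit{All errors are small.} If $v>c_j$, a success by type $j$ leads an observer of type $j$ to adopt. So $a_{j,t+1}(v)\ge f(a_{j,t}(v))$, where $f(a)=1-(1-\varepsilon a)^d$. We have $f(a)\ge1-\delta$ for $a\ge1/2$ and, by concavity, $f(a)\ge3a/2$ for $a\le1/2$. On a seeded path, therefore, $a_{j,t}(v)\ge1-\delta$ for all large $t$.

From then on, the rule of adopting exactly after a success by type $j$ never errs for type $j$ if $v<c_j$, and errs with probability at most $\delta$ if $v>c_j$. Optimality gives $L_{j,t}=O(\delta)$. Every error has a cost bounded away from zero. Hence for all large $t$, every type errs in every state with probability at most $\eta=O(\delta)$.

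Friends' types are observed and are independent of $v$. We may therefore compute type $i$'s minimal loss separately on the events that she does and does not sample a peer.

\textit{Some peer is sampled.} The rule of adopting exactly when a peer succeeds errs only if all sampled peers err. Since $1-q_i\ge\varepsilon$, the probability that some peer is sampled and all sampled peers err is at most
\[
(1-q_i+q_i\eta)^d-(1-q_i)^d\le(1-q_i)^d\bigl(e^{d\eta/\varepsilon}-1\bigr)=(1-q_i)^d\,O(d\delta).
\]

\textit{No peer is sampled.} This event has probability $(1-q_i)^d$, and we condition on it. Replace each friend's action by that friend's full-information action. In each state, this changes the distribution of profiles by at most $d\eta$ in total variation. So it changes the minimal conditional loss by $O(d\delta)$.

Outside an event of conditional probability at most $|I|(1-\varepsilon)^d=O(\delta)$, every non-peer type is sampled. In the modified problem, the agent then learns exactly which non-peer costs lie below $v$. If $v\notin\V_i$, this identifies her correct action. All values in $\V_i$ produce the same observation, and the better response to it loses $C_i$. The conditional loss in the original problem is thus $C_i+O(d\delta)$.

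Adding the two contributions gives $L_{i,t}=(1-q_i)^d\,[C_i+O(d\delta)]$. \eproof

\section{Equal Default Actions}\label{app:same}

Return to the baseline model. If $c_b,c_g\le p$, both groups adopt fully in the good state (AJ, Appendix D), so homophily does not affect $g^*$.

If $p<c_b,c_g<1$, agents adopt only after seeing a success. The steady-state values $x=\pi_gg$ and $y=\pi_bb$ then solve
\[
x=\pi_g\phi_g\bigl(h_gx+(1-h_g)y\bigr),\qquad y=\pi_b\phi_b\bigl(h_by+(1-h_b)x\bigr).
\]
Zero is always a solution. The right sides are increasing in $(x,y)$, so by Tarski's theorem there is a largest solution.

\begin{proposition}\label{same}
If $p<c_b,c_g<1$, the largest steady state is nondecreasing in $h_g$ when $\pi_gg^\circ\ge\pi_bb^\circ$, and nonincreasing in $h_g$ when $\pi_gg^\circ\le\pi_bb^\circ$.
\end{proposition}

Since $g^\circ$ is nondecreasing in $d_g$, this is again a degree threshold.

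\bigskip
\noindent\textbf{Proof of Proposition \ref{same}:}
If a solution has $x>y$, then $x<\pi_g\phi_g(x)$ and $y>\pi_b\phi_b(y)$. By \eqref{sign} and its blue analogue, $\pi_gg^\circ>x>y>\pi_bb^\circ$. Symmetrically, $x<y$ implies $\pi_gg^\circ<\pi_bb^\circ$.

So if $\pi_gg^\circ\ge\pi_bb^\circ$, the largest solution has $x\ge y$. Raising $h_g$ weakly raises the right sides at this point, and iterating the new map from it gives a weakly larger solution. If $\pi_gg^\circ\le\pi_bb^\circ$, then $x\le y$, and the same argument applies to a decrease in $h_g$. \eproof

\end{appendices}
\end{document}
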